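\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\D}{{\cal D}}
\newcommand{\I}{{\cal I}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\p}{\partial}
\newcommand{\ab}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\cb}{\bar c}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Three-Quark Distribution Amplitudes of the Nucleon\\[4pt]
to All Orders in Twist and Conformal Spin}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the QCD equations of motion for the three-quark light-cone
distribution amplitudes of the nucleon, for all twists and all conformal
spins, up to contributions of operators with additional gluon or quark fields.
The eight amplitudes are generated by four functions: one of twist 3, two of
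twist 4 and one of twist 5. The twist-5 amplitudes of mixed chirality and the
twist-6 amplitude contain no three-quark parameters of their own, and the latter
is obtained in closed form. The genuine twist-5 contribution to the chiral
amplitude is constructed explicitly. Its one-loop evolution equation is
identical to the integrable equation for leading-twist baryon operators of
helicity 3/2.
\end{abstract}

\noindent{\bf Keywords:} QCD, Nucleon, Higher Twist, Distribution Amplitudes

\section{Introduction}

At accessible momentum transfers, calculations of baryon form factors and decays
are sensitive to distribution amplitudes beyond the leading twist
\cite{BLW,ABO}. Each conformal partial wave of these amplitudes comes with
nonperturbative coefficients, which are linked by the equations of motion. A
consistent model, or an economical lattice calculation, requires knowing which
of them are independent.

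The three-quark amplitudes were classified by Braun, Fries, Mahnke and Stein
\cite{BFMS}. There are eight: $\Phi_3$ of twist 3, $\Phi_4,\Psi_4,\Xi_4$ of
twist 4, $\Phi_5,\Psi_5,\Xi_5$ of twist 5, and $\Phi_6$ of twist 6. These
authors solved the equations of motion for operators with $N=0$ and $N=1$
derivatives and found three and five parameters, respectively. Braun, Manashov
and Rohrwild \cite{BMR} treated twist 4 for arbitrary $N$, including its
renormalization and the Wandzura--Wilczek (WW) terms inherited from twist 3.
The WW terms of twist 5 were obtained in \cite{ABO,AM1} and extended to the
baryon octet in \cite{AM2}. Operators with $N\le2$ have recently been
renormalized to three loops \cite{KV}.

In \cite{ABO,AM1,AM2} each twist-5 amplitude retains an undetermined
``genuine'' part, and Ref.~\cite{AM2} points out that the corresponding
polynomials and anomalous dimensions have not been calculated. For $\Phi_6$ we
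know of no result beyond the first moments.

In this paper we give the general solution in the three-quark sector. The new
results are the following.
\begin{enumerate}
\item All three-quark matrix elements are determined by four series of
parameters. Of the $8(N+1)$ coefficients at order $N$ in the conformal
expansion of the eight amplitudes, the number of independent ones is the integer
nearest to $8(N+1)/3$.
\item The genuine twist-5 parts of $\Phi_5$ and $\Psi_5$ reduce entirely to
operators with additional fields. Up to such operators, $\Phi_6$ is determined
by $\Phi_3$ and $\Phi_4$ through Eq.~(\ref{Phi6}).
\item The amplitude $\Xi_5$ does have a genuine three-quark part, given by the
last term of Eq.~(\ref{Xi5}). It starts at $N=2$ with a single parameter.
\item At order $N$ the anomalous dimensions of this part are those of twist-3
operators of helicity 3/2 at order $N-1$.
\end{enumerate}
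As in \cite{BFMS}, quarks are massless and the contributions of higher Fock
operators are not calculated. The precise sense in which our relations hold in
full QCD is stated in Section~3.2.

Two ideas are taken from earlier work. The first is that conformal operators
built of several massless fields are harmonics on a Stiefel manifold. This was
developed by Henning and Melia \cite{HM} on the basis of \cite{math}; see
\cite{CHS} for an application to scattering amplitudes. For three quarks the
manifold is the group $SU(3)$, which is what makes an explicit solution possible.
The second is that the full conformal group extends the leading-twist evolution
kernels to higher twist \cite{BFHZ,BMR}.

Section 2 contains the classification. In Section 3 we derive the distribution
amplitudes and their scale dependence, and Section 4 summarizes. Two
calculations and a list of the lowest partial waves are placed in the appendices.

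\section{General classification}

\subsection{Lorentz structure}

Consider local gauge-invariant operators with the flavor of $uud$, modulo those
that vanish by the equations of motion. Let $\I$ be the span of the operators
that contain a gluon field strength or an extra quark--antiquark pair. By a
\emph{three-quark solution} we mean a linear assignment of vacuum-to-proton matrix
elements that respects Poincar\'e invariance, parity and isospin and vanishes on
$\I$. Our task is to find all such solutions.

Modulo $\I$, covariant derivatives commute. By the Dirac equation, a chiral
quark field with any number of derivatives is then totally symmetric in its
undotted and in its dotted indices, and these symmetric tensors are independent
(see Section 3 of \cite{BFHZ}). They can therefore be represented by monomials in
commuting spinors $\lambda_i=(a_i,b_i)$ and $\bar\lambda_i=(\ab_i,\bb_i)$, where
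$i=1,2,3$ labels the quark:
\begin{equation}
q^+_\up\to a_i,\quad q^-_\up\to b_i,\quad
q^+_\down\to \ab_i,\quad q^-_\down\to \bb_i,\qquad
iD_{\alpha\dot\alpha}\to M\lambda_{i\alpha}\bar\lambda_{i\dot\alpha}.
\label{spinors}
\end{equation}
Arrows denote chirality, $\pm$ the light-cone projections, and $M$ is the nucleon
mass. The color indices are contracted with $\varepsilon^{ijk}$. A three-quark
operator is thus a polynomial of weight $h=(h_1,h_2,h_3)$, where $h_i=\pm1$ is its
degree in $\lambda_i$ minus its degree in $\bar\lambda_i$. As explained in
Section~2.2, it suffices to consider
\begin{equation}
u_\up u_\down d_\up:\quad h=(1,-1,1),\qquad\qquad
u_\up u_\up d_\up:\quad h=(1,1,1).
\end{equation}

We work in the nucleon rest frame and write $\ev{O}_\pm$ for the matrix element
of $O$ in the state with spin projection $\pm1/2$. Translation invariance replaces
a total derivative by the nucleon momentum. In terms of $a=(a_1,a_2,a_3)$ etc.,
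this means that inside matrix elements
\begin{equation}
\ab\cdot a=\bb\cdot b=1,\qquad \ab\cdot b=\bb\cdot a=0 .
\label{frame}
\end{equation}
Put $c=\ab\times\bb$ and $\cb=a\times b$. Eq.~(\ref{frame}) implies
\begin{equation}
\det(a,b,c)=1,\qquad \ab=b\times c,\qquad \bb=c\times a .
\end{equation}
Conversely, these three relations imply (\ref{frame}) and $c=\ab\times\bb$.
Polynomials modulo (\ref{frame}) are therefore exactly the polynomials in a
unimodular matrix $g$ with columns $a,b,c$. Such a polynomial is determined by its
values on $SU(3)$, where the bar becomes complex conjugation.

Rotations act on $g$ from the right, with the lowering operator
\begin{equation}
J_-=b\cdot\p_a-\ab\cdot\p_{\bb}\,,
\end{equation}
and leave $c$ fixed. By the Peter--Weyl theorem, the polynomials on $SU(3)$ form an
orthogonal sum of finite-dimensional blocks $V_{pq}\otimes V_{pq}^*$, one for each
irreducible representation $(p,q)$. Hence every linear functional can be written
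uniquely as
\begin{equation}
\ev{O}_\pm=\frac12\int_{SU(3)}\!dg\;O(\bar g)\,W_\pm(g),
\label{master}
\end{equation}
where $dg$ is the normalized Haar measure and $W_\pm$ is a formal sum over blocks.
Only finitely many blocks contribute for a given $O$. The remaining conditions
are that $W_\pm$ has weight $h$ and that $(W_+,W_-)$ is a doublet under rotations.

The representation $(p,q)$ contains one $SU(2)$ multiplet of spin $(r+s)/2$ for each
pair $0\le r\le p$, $0\le s\le q$. It thus has one doublet if $p\ge1$ and another if
$q\ge1$. To write them down, realize $V_{pq}$ as the polynomials $Y(c,\cb)$ of bidegree
$(p,q)$ that are harmonic, $\p_c\cdot\p_{\cb}Y=0$. Acting with the generators of right
multiplication gives
\begin{equation}
\begin{aligned}
{\rm I}:&\quad W_+=\kappa\;a\cdot\p_c Y(c,\cb), &\qquad W_-&=\kappa\;b\cdot\p_c Y(c,\cb),\\
{\rm II}:&\quad W_+=\kappa\;\bb\cdot\p_{\cb} Y(c,\cb), &\qquad W_-&=-\kappa\;\ab\cdot\p_{\cb} Y(c,\cb),
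\end{aligned}
\label{doublets}
\end{equation}
where $\kappa$ is a normalization constant.

Under the phase rotations $\lambda_i\to t_i\lambda_i$ one has
$c_i\to t_ic_i/(t_1t_2t_3)$. If $Y$ has weight $w$, so that $\sum w_i=p-q$, the doublet
has weight
\begin{equation}
h=w+m\,(1,1,1),\qquad m=q-p\pm1,
\end{equation}
with the upper sign for type I. Summing the components we find $2m=\sum h_i\mp1$.
For each $h$ and each type, $m$, $w$ and $p-q$ are therefore fixed. This leaves exactly
four series of solutions, listed in Table~\ref{tab1}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\centering\small
\begin{tabular}{c|c|c|c|c|c|c|c}
 & $h$ & type & $m$ & $(p,q)$ & $Y(a,\ab)$ & $(j_1,j_2,j_3)$ & $(-1)^N\kappa$\\ \hline
$F_N$ & $(1,-1,1)$ & I & 0 & $(N+2,N+1)$ & $a_1\ab_2a_3\,Q_N$ & $(1,1,1)$ & $-1$\\
$G_N$ & $(1,-1,1)$ & II & 1 & $(N,N+2)$ & $\ab_2^2\,Q_N$ & $(\frac12,\frac32,\frac12)$ & $N+2$\\
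$K_N$ & $(1,1,1)$ & I & 1 & $(N+1,N+1)$ & $Q_{N+1}$ & $(\frac12,\frac12,\frac12)$ & $-(N+2)$\\
$E_N$ & $(1,1,1)$ & II & 2 & $(N-1,N+2)$ & $\ab_1\ab_2\ab_3\,Q_{N-1}$ & $(1,1,1)$ & $(N+1)(N+2)$
\end{tabular}
\caption{\sf The four series of solutions. Here $N=0,1,2,\ldots$ and $E_0=0$.
The geometric twist is $3+m$.}
\label{tab1}
\end{table}

In the table, $Q_n$ stands for a homogeneous polynomial of degree $n$ in $x_i=a_i\ab_i$,
chosen independently in each row, and $2j_i=|w_i|+1$. The Laplace equation for $Y$ reads
\begin{equation}
\sum_{i=1}^3\left(x_i\p_i^2+2j_i\p_i\right)Q_n(x)=0,\qquad \p_i=\p/\p x_i .
\label{laplace}
\end{equation}
It has $n+1$ independent solutions. They are the usual conformal polynomials for
spins $j_i$, orthogonal on the simplex with weight $\prod x_i^{2j_i-1}$ \cite{BDKM}. We
include this weight and define the homogeneous functions
\begin{equation}
F_N=x_1x_2x_3\,Q_N,\quad G_N=x_2^2\,Q_N,\quad K_N=Q_{N+1},\quad E_N=x_1x_2x_3\,Q_{N-1}.
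\label{FGKE}
\end{equation}

The meaning of $m$ and $N$ follows from the construction of \cite{HM}. The polynomial
\begin{equation}
a_1^p\,(a_1b_2-a_2b_1)^m\,\ab_3^{\,q-m}
\end{equation}
lies in the block $(p,q)$ and is annihilated by the special conformal generators
$\sum_i\p^2/\p\lambda_i\p\bar\lambda_i$. It has highest weight $(p+m,m,m-q)$ under the
group $U(3)$ acting on the quark label. The members of weight $h$ in its multiplet are
conformal primary operators of dimension $N+9/2$ and Lorentz spin
$(\frac p2,\frac{q-m}2)$. They have $N$ derivatives and geometric twist $3+m$, and
$Y$ encodes their matrix elements.

A polynomial of degree less than $q-m$ in $\bar\lambda$ has no component of this highest
weight. Consequently, an operator with $n$ derivatives receives contributions from
$N\le n$ only.

\subsection{Symmetry properties}

Parity determines the matrix elements with all chiralities reversed. Isospin 1/2
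requires the matrix elements with the $d$ quark in positions 1, 2 and 3 to add up to
zero \cite{BFMS}.

For $h=(1,-1,1)$, the matrix element with $d$ in position 1 is the $1\leftrightarrow3$
image of that with $d$ in position 3. Isospin then defines the one with $d$ in position 2,
and makes it symmetric in the two $u$ quarks, as it must be. Thus $F_N$ and $G_N$ are
unrestricted.

For $h=(1,1,1)$, $W_\pm$ must be even under $1\leftrightarrow2$, and its sum over cyclic
permutations must vanish. A transposition of two quarks permutes the components of $c$
and reverses their sign. By (\ref{doublets}) it acts on $Y$ with an extra factor
$(-1)^{p+q-1}$. The conditions become
\begin{equation}
K_N(2,1,3)=-K_N(1,2,3),\quad E_N(2,1,3)=E_N(1,2,3),\quad
\sum_{\rm cyclic}K_N=\sum_{\rm cyclic}E_N=0 .
\label{isospin}
\end{equation}
This completes the classification. \emph{Three-quark solutions are in one-to-one
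correspondence with sequences $F_N,G_N,K_N,E_N$ of the form (\ref{laplace}),
(\ref{FGKE}) that satisfy (\ref{isospin}).}

To count the parameters, note that for equal $j_i$ the solutions of (\ref{laplace})
transform under permutations as polynomials of degree $n$ modulo $x_1+x_2+x_3$. These have
the basis $y^k\bar y^{n-k}$, with $y=x_1+e^{2\pi i/3}x_2+e^{-2\pi i/3}x_3$. The
two-dimensional representation of $S_3$ occurs once for each $k$ with $2k-n\equiv1$ mod 3,
that is, $\lfloor (n+2)/3\rfloor$ times. Each copy provides one solution of
(\ref{isospin}). The number of independent parameters at order $N$ is therefore
\begin{equation}
d_N=2(N+1)+\Big\lfloor\frac{N+3}{3}\Big\rfloor+\Big\lfloor\frac{N+1}{3}\Big\rfloor
=3,\ 5,\ 8,\ 11,\ 13,\ 16,\ \ldots
\label{count}
\end{equation}
This is the integer nearest to $8(N+1)/3$. The first two values are those of \cite{BFMS}.
The last term counts the parameters of twist 5 and vanishes for $N\le1$.

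\subsection{Light-cone projections}

Each of the eight amplitudes is defined in Section 2.3 of \cite{BFMS} by a product of
three chiral light-cone components of quark fields. By (\ref{spinors}) this product is a
monomial $e$, and a derivative along the light ray multiplies it by the momentum fraction
$x_i=a_i\ab_i$. An amplitude $\Phi$ is thus characterized by its moments,
\begin{equation}
\ev{e\,f(x)}_\pm=\int\!\D x\,f(x)\,\Phi(x),\qquad
\D x=dx_1dx_2dx_3\,\delta(1-x_1-x_2-x_3),
\label{moments}
\end{equation}
with $e$ and the spin projection given in Table~\ref{tab2}. For $\Psi_4$ and $\Psi_5$ we
have applied parity and exchanged the two $u$ quarks.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\centering\small
\begin{tabular}{c|c|c|c|c|c|c|c|c}
 & $\Phi_3$ & $\Phi_4$ & $\Psi_4(2,1,3)$ & $\Phi_5$ & $\Psi_5(2,1,3)$ & $\Phi_6$ & $\Xi_4$ & $\Xi_5$\\ \hline
$e$ & $a_1\ab_2a_3$ & $a_1\ab_2b_3$ & $b_1\ab_2a_3$ & $b_1\bb_2a_3$ & $a_1\bb_2b_3$
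 & $b_1\bb_2b_3$ & $b_1a_2a_3$ & $-a_1b_2b_3$\\
spin & $+$ & $-$ & $-$ & $+$ & $+$ & $-$ & $+$ & $-$
\end{tabular}
\caption{\sf Monomials corresponding to the eight distribution amplitudes.}
\label{tab2}
\end{table}

One overall constant in each chirality sector is absorbed into $W$. The relative constants
in Table~\ref{tab2} are kinematical, so they can be fixed at $f=1$. Applying $J_-$ to
$a_1\ab_2a_3$, and using the rotation by $\pi$, $(a,b)\to(b,-a)$, we obtain
\begin{equation}
\textstyle\int\Phi_3=\int\Phi_4+\int\Psi_4=\int\Phi_6,\quad
\int\Phi_5=\int\Phi_4,\quad\int\Psi_5=\int\Psi_4,\quad\int\Xi_5=\int\Xi_4 .
\end{equation}
In the conventions of \cite{BFMS} the integrals are $f_N$ for $\Phi_{3,6}$,
$(f_N+\lambda_1)/2$ for $\Phi_{4,5}$, $(f_N-\lambda_1)/2$ for $\Psi_{4,5}$, and $\lambda_2/6$
for $\Xi_{4,5}$, where $f_N,\lambda_1,\lambda_2$ are the three local couplings. These satisfy
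the same relations, so the normalizations agree.

In (\ref{master}), $a$ is uniformly distributed on the unit sphere, which gives the $x_i$ the
probability measure $2\D x$. At fixed $a$, the vector $b$ is uniformly distributed on the unit
sphere of the orthogonal complement $a^\perp\simeq\mathbb C^2$. Hence
\begin{equation}
\Phi(x)=\int_{b\in a^\perp,\;|b|=1}\!\!db\;\;\bar e\;W_\pm\,,
\label{average}
\end{equation}
with $db$ normalized to unity.

\section{Conformal expansion}

\subsection{Distribution amplitudes of all twists}

The integral (\ref{average}) is evaluated in Appendix A. In the following, derivatives act on
the homogeneous functions (\ref{FGKE}), and $x_1+x_2+x_3=1$ is imposed afterwards. We suppress
the label $N$ on the abbreviations
\begin{gather}
U_1=x_3(\p_3-\p_2)G_N,\qquad U_3=x_1(\p_2-\p_1)G_N,\nonumber\\
X_1=x_2x_3(\p_3-\p_2)K_N,\quad X_2=x_3x_1(\p_1-\p_3)K_N,\quad X_3=x_1x_2(\p_2-\p_1)K_N .
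\end{gather}
The amplitudes of mixed chirality up to twist 5 are
\begin{align}
\Phi_3&=\sum_N F_N,\label{Phi3}\\
\Phi_4&=\sum_N\left[\frac{(\p_3-N-2)F_N}{(N+2)(N+3)}+U_3\right],\label{Phi4}\\
\Psi_4(2,1,3)&=\sum_N\left[\frac{(\p_1-N-2)F_N}{(N+2)(N+3)}+U_1\right],\label{Psi4}\\
\Phi_5&=\sum_N\left[\frac{(\p_1-N-2)(\p_2-N-1)-(N+2)^2}{(N+2)(N+3)}F_N
-\frac{(\p_2-N-1)U_1}{(N+1)(N+3)}\right],\label{Phi5}\\
\Psi_5(2,1,3)&=\sum_N\left[\frac{(\p_3-N-2)(\p_2-N-1)-(N+2)^2}{(N+2)(N+3)}F_N
-\frac{(\p_2-N-1)U_3}{(N+1)(N+3)}\right].\label{Psi5}
\end{align}
For twist 6 we obtain
\begin{equation}
\Phi_6=\sum_N\left[\frac{2T-(N+1)(N+2)S}{(N+1)(N+2)(N+3)(N+4)}
+\frac{V-(N+1)(N+2)(U_1+U_3)}{2(N+1)(N+3)}\right],
\label{Phi6}
\end{equation}
where
\begin{align}
S&=(\p_1+\p_3-2N-4)F_N,\nonumber\\
T&=(\p_2-N-1)\big[\p_1\p_3-(N+1)(\p_1+\p_3)+(N+1)(N+2)\big]F_N,\nonumber\\
V&=(\p_2-N-1)\big[(\p_1-N)U_3+(\p_3-N)U_1\big].
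\label{STV}
\end{align}
The chiral amplitudes are
\begin{align}
\Xi_4&=\sum_N X_1,\label{Xi4}\\
\Xi_5&=\sum_N\left[-\frac{(\p_2-N-1)X_3+(\p_3-N-1)X_2}{(N+1)(N+3)}
+x_1(\p_1-\p_2)(\p_1-\p_3)E_N\right].\label{Xi5}
\end{align}
The sums are understood in the sense of moments. A moment of degree $n$ involves only the terms
with $N\le n$, so no question of convergence arises.

The WW terms in (\ref{Phi4})--(\ref{Psi5}) and in (\ref{Xi5}) are those found by a different
method in \cite{BMR,ABO,AM1}. What is new is that (\ref{Phi5}) and (\ref{Psi5}) admit no further
three-quark term, together with Eq.~(\ref{Phi6}) and the $E_N$ term in (\ref{Xi5}).

At lowest order,
\begin{equation}
F_0=120f_N\,x_1x_2x_3,\qquad G_0=6\lambda_1x_2^2,\qquad K_0=4\lambda_2(x_1-x_2),
\end{equation}
and Eq.~(\ref{Phi6}) gives
\begin{equation}
\Phi_6\big|_{N=0}=20f_N\,x_1x_3(1+x_2)-4\lambda_1\,x_2(x_1-x_3).
\label{Phi60}
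\end{equation}
The constant asymptotic amplitude $2f_N$ is the lowest partial wave of this function. The higher
waves in (\ref{Phi60}) are of comparable size and involve no additional parameters. Including
$N=1$, we find for the first moments
\begin{align}
\int\!\D x\,x_3\Phi_6&=\frac{f_N}{4}+\frac{\lambda_1}{12}+\frac12\int\!\D x\,x_3\,[\Phi_3-\Phi_4],\nonumber\\
\int\!\D x\,x_1\Phi_6&=\frac{f_N}{4}-\frac{\lambda_1}{12}+\frac12\int\!\D x\,x_1\,[\Phi_3-\Psi_4(2,1,3)].
\end{align}
These reproduce the coefficients $\phi_6^\pm$ of \cite{BFMS}, which were derived there from the
Dirac decomposition of local operators.

\subsection{Independent parameters}

The four series can be recovered from $\Phi_3$, $\Phi_4$, $\Xi_4$ and $\Xi_5$. For $F_N$ this is
evident. The functions $U_3$, $X_1$ and $x_1(\p_1-\p_2)(\p_1-\p_3)E_N$ are polynomials of degree $N$
multiplied by $x_1x_2$, $x_2x_3$ and $x_1$, respectively. Their moments of degree less than $N$
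vanish, so each is a single conformal partial wave. Each also determines its generating function:
\begin{itemize}
\item If $U_3=0$, then $G_N$ depends only on $x_1+x_2$ and $x_3$. It vanishes at $x_2=0$, and hence
everywhere.
\item The same argument, applied first to $(\p_1-\p_3)E_N$ at $x_2=0$ and then to $E_N$ at $x_3=0$,
covers the twist-5 series.
\item If $X_1=0$, then $K_N$ is even under $2\leftrightarrow3$. It is also odd under
$1\leftrightarrow2$, and therefore zero.
\end{itemize}
Since $G_N$ has $N+1$ parameters, it produces every partial wave of order $N$ in $\Phi_4$.
\emph{Thus $\Phi_3$ and $\Phi_4$ can be chosen freely, and they determine $\Psi_4$, $\Phi_5$, $\Psi_5$
and $\Phi_6$.}

The first twist-5 term allowed by (\ref{isospin}) is
$E_2=35\,\zeta\,x_1x_2x_3(x_1+x_2-2x_3)$, with a new coupling $\zeta$. It contributes
\begin{equation}
\Xi_5\big|_{E_2}=35\,\zeta\,x_1\left(x_1^2-x_2^2+2x_3^2-6x_1x_3+4x_2x_3\right).
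\label{zetawave}
\end{equation}
We show in Appendix B that $\zeta$ is a single second moment, from which all WW terms drop out:
\begin{equation}
\zeta=\int\!\D x\;\omega\,\Xi_5,\qquad
\omega=x_1^2+x_2^2+4x_3^2-4x_1x_2-7x_1x_3+5x_2x_3 .
\label{zeta}
\end{equation}
This identifies a local operator with two derivatives from which $\zeta$ can be calculated.

In full QCD the operators in $\I$ have nonzero matrix elements. Define $F_N,G_N,K_N,E_N$ by applying
the above inversion to the true amplitudes; for $\Xi_4$ and $\Xi_5$, project each partial wave
orthogonally onto the allowed subspace. Every moment of Eqs.~(\ref{Phi3})--(\ref{Xi5}) then becomes a
linear relation among finitely many matrix elements, valid for all three-quark solutions. A linear form
that vanishes on all solutions of a linear system is a finite combination of its equations. Of our
equations, only $\ev{\I}=0$ fails in QCD. \emph{Hence, moment by moment, the two sides of
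Eqs.~(\ref{Phi3})--(\ref{Xi5}) differ by matrix elements of operators with more than three fields.} Since
we use the classical operator identities, this statement holds up to scheme-dependent radiative corrections.

\subsection{Scale dependence}

We need three known properties of one-loop renormalization.
\begin{enumerate}
\item[(a)] Operators in $\I$ mix only among themselves. On three-quark operators modulo $\I$, the
evolution kernel is a sum of two-quark kernels that commute with the full conformal group
\cite{BFHZ,BMR}.
\item[(b)] Let $SU(2)_{ik}\subset SU(3)$ rotate the labels of quarks $i$ and $k$, and denote its spin by
$J_{ik}-1$. For fixed chiralities, the two-quark operators decompose into inequivalent irreducible conformal
representations, one for each $J_{ik}$ \cite{HM,math}. The values are $J_{ik}=1,2,\ldots$ for equal
chiralities and $J_{ik}=2,3,\ldots$ for opposite ones.
\item[(c)] On leading-twist operators, where $J_{ik}$ is the collinear conformal spin of the pair, the
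evolution is $\mu\,d/d\mu=-(\alpha_s/2\pi)\mathbb H$ with \cite{BDKM}
\begin{equation}
\mathbb H=2+\frac43\sum_{i<k}\left[2\psi(J_{ik})-2\psi(2)-\frac{\epsilon_{ik}}{J_{ik}(J_{ik}-1)}\right].
\label{H}
\end{equation}
Here $\psi$ is the digamma function. The last term has $\epsilon_{ik}=1$ for opposite chiralities and is
absent for equal ones. The coupling $\lambda_1$ has the eigenvalue $-2$ \cite{BMR,ABO}.
\end{enumerate}
An eigenvalue $\gamma$ corresponds to the scale dependence
$[\alpha_s(\mu)/\alpha_s(\mu_0)]^{\gamma/\beta_0}$, with $\beta_0=11-\frac23n_f$.

By (a), (b) and Schur's lemma, each two-quark kernel is a function of $J_{ik}$ on operators of any twist.
All values $J_{ik}\ge2$ occur at leading twist. The only unknown is the value $\eta$ of the square bracket
in (\ref{H}) for the scalar diquark, $J_{ik}=1$.

The $J_{ik}$ are functions of Casimir operators of left multiplication on $SU(3)$. These are symmetric with
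respect to the Haar measure and invariant under $g\to\bar g$, so in (\ref{master}) they can be moved from
$O$ to $W$. They commute with right multiplication, so by (\ref{doublets}) they act directly on $Y$.

To evaluate them, let $P_l^{(\alpha,\beta)}$ be a Jacobi polynomial and take
\begin{equation}
Q=(x_1+x_2)^l\,P_l^{(2j_1-1,\,2j_2-1)}\!\Big(\frac{x_2-x_1}{x_1+x_2}\Big)\,f(x_1+x_2,x_3).
\label{jacobi}
\end{equation}
Up to an $SU(2)_{12}$-invariant factor, $Y$ is then a harmonic polynomial in $a_1,a_2,\ab_1,\ab_2$ of total
degree $|w_1|+|w_2|+2l$. Its spin is half this degree, so that $J_{12}=j_1+j_2+l$. The other pairs are treated
in the same way.

For $G_0$ this gives $J_{13}=1$ and $J_{12}=J_{23}=2$. Hence $2+\frac43(\eta-1)=-2$, or
$\eta=-2=2\psi(1)-2\psi(2)$. Eq.~(\ref{H}) therefore holds for all $J_{ik}$, in agreement with the two-particle
spectrum of \cite{BFHZ}. We conclude that \emph{each of the four series evolves autonomously with the
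leading-twist kernel (\ref{H}), taken at the conformal spins $j_i$ of Table~\ref{tab1}.} For $F$ and $G$ the
pairs of opposite chirality are $(12)$ and $(23)$; for $K$ and $E$ there are none.

At twist 4 this replaces the matrix equations of \cite{BMR} for the three-quark operators by scalar ones, which
provides a check. For example, the polynomial $Q=x_1-x_3$ in $G_1$ has $l=1$ in the pair $(13)$. In each of the
other two pairs, a fraction $3/8$ of its squared norm has $l=1$. Thus
$\gamma=-2+\frac43(2+2\cdot\frac38\cdot\frac43)=2$. The orthogonal polynomial has
$\gamma=-2+\frac43\cdot2\cdot\frac58\cdot\frac43=\frac29$. The trace of $\mathbb H$ on $G_2$ is $88/9$. All three
numbers agree with the known eigenvalues, which are $2$ and $2/9$ for $N=1$, and $32/9$ and
$2(14\pm\sqrt{43})/9$ for $N=2$ \cite{BMR,AM2}.

For the twist-5 series, $j_i=1$ and all $\epsilon_{ik}$ terms are absent. This is precisely the kernel for
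twist-3 operators of helicity 3/2. \emph{The genuine twist-5 anomalous dimensions at order $N$, and the
polynomials $Q_{N-1}$ in $E_N$, are therefore the helicity-3/2 eigenvalues and eigenfunctions of mixed
permutation symmetry at order $N-1$.} That problem is completely integrable, and its solution in
\cite{BDM,BDKM} carries over without change.

The two lowest eigenvalues are elementary. The polynomial $x_1+x_2-2x_3$ has $l=0$ in the pair $(12)$, and a
fraction $3/4$ with $l=1$ in each of the other pairs. Hence $\gamma=2+\frac43\cdot\frac32=4$, and up to mixing
with $\I$,
\begin{equation}
\zeta(\mu)=\left(\frac{\alpha_s(\mu)}{\alpha_s(\mu_0)}\right)^{4/\beta_0}\zeta(\mu_0).
\end{equation}
For $N=3$, the solutions of (\ref{laplace}) are spanned by $t_{ik}=x_i^2-3x_ix_k+x_k^2$, which has $l=2$ in the
pair $(ik)$. The normalized overlaps of these three polynomials equal $1/5$. Their sum therefore has a fraction
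$7/15$ with $l=2$ in each pair, the rest having $l=0$, and its eigenvalue is $46/9$. The trace of $\mathbb H$ is
$50/3$. This leaves $\gamma=52/9$ for the doublet of mixed symmetry, and hence for $E_3$.

Since the mixing in (a) is triangular, all these numbers are exact eigenvalues of the complete one-loop mixing
matrix.

\section{Summary and conclusions}

We have determined all three-quark matrix elements of the nucleon that are compatible with the equations of motion,
Poincar\'e invariance, parity and isospin. They fall into four series, because a representation of $SU(3)$ contains
at most two doublets of $SU(2)$ and there are two chirality configurations.
Eqs.~(\ref{Phi3})--(\ref{Xi5}) express the eight distribution amplitudes through these series and extend the
construction of \cite{BFMS} from the first two conformal spins to all of them. Eq.~(\ref{master}) also covers
operators with transverse and ``minus'' derivatives, so expansions off the light cone bring in no further
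three-quark parameters.

In practice, the results allow the second moments of $\Phi_3$ to be included consistently with all higher twists.
At this order five more three-quark parameters are needed: three in $\Phi_4$, one in $\Xi_4$, and the twist-5
coupling $\zeta$.

We have not estimated $\zeta$ numerically, nor calculated the contributions of quark--gluon operators, which also
start at second moments. Setting them to zero is consistent with the equations of motion and with one-loop
evolution. Whether they are small is a dynamical question that the present analysis does not address.

\appendix
\section*{Appendices}

\section{Transverse averages}

We evaluate (\ref{average}) by expanding $W_\pm$ in spherical harmonics of $b$ at fixed $a$. The monomial $\bar e$
has degree at most three in $b,\bb$, so only the lowest harmonics contribute.

\subsection{Harmonic expansion}

For $u\in a^\perp$ write
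\begin{equation}
Y(ta+u)=\sum_{r,s}t^{p-r}\,\bar t^{\,q-s}\,Y_{rs}(u),\qquad
Y_{rs}(u)=\frac{(u\cdot\p_a)^r(\bar u\cdot\p_{\ab})^s}{r!\,s!}\,Y(a,\ab).
\end{equation}
The Laplacian is $\p_t\p_{\bar t}+\Delta_\perp$, and therefore
$\Delta_\perp Y_{r+1,s+1}=-(p-r)(q-s)Y_{rs}$. Let $H_{rs}$ be the harmonic part of $Y_{rs}$ on $a^\perp$. From
$\Delta_\perp|u|^{2k}H_{rs}=k(k+r+s+1)|u|^{2k-2}H_{rs}$ it follows by induction that
\begin{equation}
Y_{rs}=\sum_kC_k^{r-k,s-k}\,|u|^{2k}H_{r-k,s-k},\quad
C_k^{rs}=\frac{(-1)^k(p-r)!\,(q-s)!\,(r+s+1)!}{k!\,(p-r-k)!\,(q-s-k)!\,(r+s+k+1)!}.
\label{C}
\end{equation}
In particular,
\begin{gather}
H_{11}=Y_{11}+\tfrac12pq\,|u|^2Y_{00},\qquad
H_{21}=Y_{21}+\tfrac13(p-1)q\,|u|^2Y_{10},\nonumber\\
H_{12}=Y_{12}+\tfrac13p(q-1)\,|u|^2Y_{01}.
\end{gather}

Up to the factor $\kappa$, the doublets (\ref{doublets}) are
\begin{equation}
{\rm I}:\ \big(Y_{p-1,q}(c),\ b\cdot\p_cY_{pq}(c)\big),\qquad
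{\rm II}:\ \big(\bb\cdot\p_{\cb}Y_{pq}(c),\ -Y_{p,q-1}(c)\big).
\end{equation}
We insert (\ref{C}). The factors $|c|^2$ can be set to one, since $b\cdot\p_c$ and $\bb\cdot\p_{\cb}$ annihilate
them. With the abbreviations
\begin{equation}
A=(N+2)(N+3),\qquad B=(N+1)(N+3),\qquad \Gamma=(N+1)(N+2)(N+3)(N+4),
\end{equation}
the required coefficients are
\begin{align}
F:&\quad \kappa C^{00}_{N+1}=1,\quad \kappa C^{11}_N=-6/A,\quad \kappa C^{10}_{N+1}=2/A,\quad \kappa C^{21}_N=-24/\Gamma,\nonumber\\
G:&\quad \kappa C^{02}_N=6/B,\quad \kappa C^{01}_N=2,\quad \kappa C^{12}_{N-1}=-24/B,\nonumber\\
K:&\quad \kappa C^{01}_N=-2,\quad \kappa C^{11}_N=-6/B,\nonumber\\
E:&\quad \kappa C^{02}_{N-1}=-6 .
\end{align}
For $G_0$ the harmonic $H_{12}$ vanishes identically.

It remains to eliminate $c$. Each $H_{rs}$ is a traceless tensor on $a^\perp$, and $b\otimes\bb+c\otimes\cb$ is the
projector on $a^\perp$. A pair of arguments $(c,\cb)$ may therefore be replaced by $(b,\bb)$ at the cost of a minus
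sign. Any remaining $\cb$ is replaced by $a\times b$. Introduce the mutually commuting operators
\begin{equation}
\delta=b\cdot\p_a,\qquad \bar\delta=\bb\cdot\p_{\ab},\qquad
\rho=b\cdot R=-(a\times b)\cdot\p_{\ab},\qquad\text{where } R=a\times\p_{\ab}.
\end{equation}
With $Y=Y(a,\ab)$ the result is
\begin{align}
F:\quad W_+&=Y+\frac6A\Big[\delta\bar\delta+\tfrac12(N+1)(N+2)|b|^2\Big]Y+\ldots,\nonumber\\
W_-&=\frac2A\,\delta Y+\frac{48}{\Gamma}\Big[\tfrac12\delta^2\bar\delta+\tfrac13(N+1)^2|b|^2\delta\Big]Y+\ldots,\nonumber\\
G:\quad W_+&=-\frac6B\,\rho\bar\delta Y+\ldots,\nonumber\\
W_-&=2\rho Y+\frac{12}{B}\Big[\rho\delta\bar\delta+\tfrac13N(N+1)|b|^2\rho\Big]Y+\ldots,\nonumber\\
K:\quad W_+&=2\rho Y+\ldots,\qquad W_-=\frac6B\,\rho\delta Y+\ldots,\nonumber\\
E:\quad W_+&=0+\ldots,\qquad\quad\ W_-=3\rho^2Y+\ldots
\label{Wexp}
\end{align}
Each displayed term is harmonic in $b\in a^\perp$, a square bracket counting as one term. The omitted harmonics have
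degree at least three in $W_+$ for $K$ and $E$, where $\bar e$ has degree one. In all other cases they have degree at
least four. None of them contributes to (\ref{average}).

\subsection{Contractions}

On the unit sphere in $a^\perp$, the average of $n$ factors $\bb$ and $n$ factors $b$ is $1/(n+1)!$ times the sum over
all pairings, with $\bb_ib_k\to\delta_{ik}-\ab_ia_k$. Denote by $\{\bar e,Z\}$ the sum over those pairings in which every
factor $b$ or $\bb$ of $\bar e$ is paired with a factor of $Z$. Pairings within a harmonic vanish. For a harmonic $H$ of
degree $d$ we thus have
\begin{equation}
\int\! db\;\bar e\,H=
\begin{cases}
\{\bar e,H\}/(d+1)! & \text{if $\bar e$ has degree $d$ in $b,\bb$},\\[2pt]
\{\bar e,|b|^2H\}/(d+2)! & \text{if $\bar e$ has degree $d+2$ in $b,\bb$}.
\end{cases}
\label{wick}
\end{equation}

Pairing $\bb_i$ with $\delta$ gives $\p/\p a_i-\ab_i\,(a\cdot\p_a)$, and similarly for $b_i$ with $\bar\delta$. Pairing
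$\bb_i$ with $\rho$ gives $R_i$, because $a\cdot R=0$. All derivatives stand to the right of their coefficients, so the
Euler operators produce the factors $p$, $p(p-1)$ and $q$. In the symmetric combinations $R_i\,\p/\p a_k+R_k\,\p/\p a_i$ the
order is immaterial. Finally, $\p Z/\p a_i=\p_i(\ab_iZ)$ if $Z$ has weight $+1$ in the label $i$, and
$\p Z/\p\ab_i=\p_i(a_iZ)$ if it has weight $-1$. These rules give
\begin{align}
F:\quad&\{\ab_1a_2\ab_3,Y\}=F_N,\qquad \{\ab_1a_2\bb_3,\delta Y\}=(\p_3-N-2)F_N,\nonumber\\
&\{\bb_1b_2\ab_3,\delta\bar\delta Y\}=(\p_1-N-2)(\p_2-N-1)F_N,\qquad\{\bb_1b_2\ab_3,|b|^2Y\}=-F_N,\nonumber\\
&\{\bb_1b_2\bb_3,\tfrac12\delta^2\bar\delta Y\}=T,\qquad\{\bb_1b_2\bb_3,|b|^2\delta Y\}=-S,\nonumber\\[3pt]
G:\quad&\{\ab_1a_2\bb_3,\rho Y\}=U_3,\qquad\{\bb_1b_2\ab_3,\rho\bar\delta Y\}=(\p_2-N-1)U_1,\nonumber\\
&\{\bb_1b_2\bb_3,\rho\delta\bar\delta Y\}=V,\qquad\{\bb_1b_2\bb_3,|b|^2\rho Y\}=-U_1-U_3,\nonumber\\[3pt]
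K:\quad&\{\bb_1\ab_2\ab_3,\rho Y\}=X_1,\qquad
\{\ab_1\bb_2\bb_3,\rho\delta Y\}=(\p_2-N-1)X_3+(\p_3-N-1)X_2,\nonumber\\[3pt]
E:\quad&\{\ab_1\bb_2\bb_3,\rho^2Y\}=2\ab_1R_2R_3Y=-2x_1(\p_1-\p_2)(\p_1-\p_3)E_N .
\label{contr}
\end{align}
The entries for $\Psi_4$ and $\Psi_5$ follow by exchanging the subscripts 1 and 3 in the $F$ and $G$ lines.

Eqs.~(\ref{Wexp})--(\ref{contr}) now yield (\ref{Phi3})--(\ref{Xi5}). Two harmonics contribute in only three cases:
\begin{align}
\Phi_5\big|_{F_N}&=-\frac12F_N+\frac1A\Big[(\p_1-N-2)(\p_2-N-1)-\tfrac12(N+1)(N+2)\Big]F_N,\nonumber\\
\Phi_6\big|_{F_N}&=-\frac{S}{3A}+\frac2\Gamma\Big[T-\tfrac13(N+1)^2S\Big],\nonumber\\
\Phi_6\big|_{G_N}&=-\frac13(U_1+U_3)+\frac1{2B}\Big[V-\tfrac13N(N+1)(U_1+U_3)\Big].
\end{align}
Collecting terms gives the corresponding parts of (\ref{Phi5}) and (\ref{Phi6}).

\section{The twist-5 coupling}

Here we prove Eq.~(\ref{zeta}). For a homogeneous polynomial $f$ of degree $d$ that vanishes at $x_i=0$, one has
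$\int\D x\,\p_if=(d+2)\int\D x\,f$. Using this identity and then integrating by parts along the simplex, we find for every $N$
\begin{align}
&\int\!\D x\;\omega\big[(\p_2-N-1)X_3+(\p_3-N-1)X_2\big]\nonumber\\
&\qquad=\int\!\D x\,\big[X_3(5-\p_2)\omega+X_2(5-\p_3)\omega\big]=\int\!\D x\;K_N\,\Omega,
\end{align}
where
\begin{equation}
\Omega=(\p_1-\p_2)\big[x_1x_2(5-\p_2)\omega\big]+(\p_3-\p_1)\big[x_1x_3(5-\p_3)\omega\big].
\end{equation}
On the simplex this can be written as
\begin{align}
\tfrac13\Omega={}&15(x_1-x_2)(x_1-x_3)(x_2-x_3)\nonumber\\
&+x_1^3+x_2^3-4x_3^3-9x_3(x_1^2+x_2^2)+16x_3^2(x_1+x_2)-16x_1x_2x_3 .
\end{align}
The first line is invariant under cyclic permutations and the second is even under $1\leftrightarrow2$. By
(\ref{isospin}) both are orthogonal to $K_N$, so the twist-4 series does not contribute to (\ref{zeta}).

For the twist-5 series, two integrations by parts give
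\begin{equation}
\int\!\D x\;\omega\,x_1(\p_1-\p_2)(\p_1-\p_3)E_N=\int\!\D x\,(33x_1-15x_2-27x_3)\,E_N .
\end{equation}
This vanishes for $N\ge3$ by orthogonality, while $E_1=0$ by (\ref{isospin}). For $N=2$ it equals
$35\zeta\cdot144/7!=\zeta$.

\section{The lowest partial waves}

Table~\ref{tab3} lists the eigenfunctions of (\ref{H}) with $N\le1$, and the first two of twist 5. Inserting them into
(\ref{FGKE}) and (\ref{Phi3})--(\ref{Xi5}) gives their contributions to all eight amplitudes. The eigenvalues of twist 3 and 4
coincide with those collected in \cite{AM2}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\centering
\begin{tabular}{c|c|l|c}
twist & function & polynomial $Q$ & $\gamma$\\ \hline
3 & $F_0$ & $1$ & $2/3$\\
  & $F_1$ & $x_1-x_3$ & $26/9$\\
  & $F_1$ & $x_1-2x_2+x_3$ & $10/3$\\ \hline
4 & $G_0$ & $1$ & $-2$\\
  & $G_1$ & $3x_1-2x_2+3x_3$ & $2/9$\\
  & $G_1$ & $x_1-x_3$ & $2$\\
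  & $K_0$ & $x_1-x_2$ & $-2$\\
  & $K_1$ & $(x_1-x_2)(x_1+x_2-4x_3)$ & $4/3$\\ \hline
5 & $E_2$ & $x_1+x_2-2x_3$ & $4$\\
  & $E_3$ & $x_1^2+x_2^2-2x_3^2-6x_1x_2+3x_3(x_1+x_2)$ & $52/9$
\end{tabular}
\caption{\sf Lowest eigenfunctions and one-loop anomalous dimensions.}
\label{tab3}
\end{table}

\end{document}
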